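# A short proof of the decay theorem for large unreliable storage networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sun, Feuillet and Robert proved that a stable storage network with at most $d$ copies per file decays on the time scale $N^{d-1}$. They identified the limiting curve and the Gaussian fluctuations around it. We derive both theorems from one generator computation for an explicit test function. The function has a parameter: one value gives the averaged loss rate, and a second value bounds the error. The proof needs no induction over the number of copies and no occupation measures. It also gives a rate of convergence.

## 1. The model and the theorem

Fix an integer $d\ge2$ and $\lambda,\mu,\beta>0$. Put $\rho=\lambda/\mu$ and assume the stability condition
$$\rho>d\beta .$$
There are $F_N$ files, where $\beta_N:=F_N/N\to\beta$. A file with $j$ copies is *at level $j$*, and a file at level $0$ is lost. Let $X_j(t)$ be the number of files at level $j$ at time $t$. The Markov chain $X=(X_0,\dots,X_d)$ starts at $(0,\dots,0,F_N)$. In state $x$ it has the following transitions.

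* **Failure.** For $1\le j\le d$, a file moves from level $j$ to level $j-1$ at rate $\mu jx_j$.
* **Repair.** If one of the levels $1,\dots,d-1$ is occupied, let $k=k(x)$ be the lowest such level. A file moves from level $k$ to level $k+1$ at rate $\lambda N$.

For $0\le z<\rho/d$ and $0\le y<\beta$, define
$$
g(z)=\frac{\mu\,d!}{\rho^{d-2}}\,\frac{z}{\rho-d\,z},\qquad
\Theta(y)=\int_0^y\frac{\mathrm dv}{g(\beta-v)}
=\frac{\rho^{d-1}}{\lambda(d-1)!}\Big(-\frac\rho d\log\Big(1-\frac y\beta\Big)-y\Big).
$$
The function $\Theta$ is an increasing bijection from $[0,\beta)$ to $[0,\infty)$. Its inverse $\Phi$ satisfies
$$\Phi(t)=\int_0^t g(\beta-\Phi(s))\,\mathrm ds, \tag{1}$$
and $\Phi(t)$ is the unique solution $y\in[0,\beta]$ of
$$\Big(1-\frac y\beta\Big)^{\rho/d}e^{y}=\exp\Big(-\lambda\frac{(d-1)!}{\rho^{d-1}}\,t\Big).$$

**Theorem.** *Let $Y_N(t)=X_0(N^{d-1}t)/N$.*

**(i)** *The processes $Y_N$ converge to $\Phi$ in probability, uniformly on compact sets. More precisely, for each $T>0$ there is a constant $C$ such that, for all large $N$,*
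$$\mathbb E\sup_{t\le T}|Y_N(t)-\Phi(t)|\le C\big(|\beta_N-\beta|+N^{-1/2}\big).$$

**(ii)** *If $\sqrt N(\beta_N-\beta)\to\gamma\in\mathbb R$, then $\sqrt N(Y_N-\Phi)$ converges in distribution in the Skorokhod space to the solution of*
$$
\mathrm dW(t)=\sqrt{\Phi'(t)}\,\mathrm dB(t)-\frac{\lambda^2\mu\,d!}{\rho^{d-1}}\,
\frac{W(t)-\gamma}{\big(\lambda-d\mu(\beta-\Phi(t))\big)^2}\,\mathrm dt,\qquad W(0)=0,
$$
*where $B$ is a standard Brownian motion.*

## 2. Previous work and what is new

Feuillet and Robert [2] proved the convergence in (i) for $d=2$. For general $d$, it is the main theorem of Sun, Feuillet and Robert [1, Theorem 2], and (ii) is [1, Theorem 3]. Numbering refers to the arXiv version. I know of no other proof for general $d$; the later paper [3] studies a different model, with local repair capacity. The overloaded regime $\rho<d\beta$, treated separately in [1], is not considered here.

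The proof in [1] has five stages:

1. A coupling with an $M/M/1$ queue, together with its hitting-time asymptotics.
2. An induction over the levels, bounding the integrals $\int X_k$.
3. A flow-balance estimate for each pair of adjacent levels, with its own martingale bounds.
4. A stochastic averaging principle for $X_{d-1}$, by compactness of random occupation measures and identification of their limits.
5. For the fluctuations, a further balance estimate and a separate tightness and identification argument.

Here stage 1 becomes a short drift inequality. Stages 2–4 and the extra estimate in stage 5 are replaced by one test function, whose generator is computed in a four-row table. This yields the following new estimate, in which $n(t)=F_N-X_0(t)$ is the number of surviving files.

**Proposition.** *Let*
$$D(t)=\int_0^t\Big(\mu X_1(s)-N^{2-d}g\big(n(s)/N\big)\Big)\,\mathrm ds .$$
*For each $T>0$ there is a constant $C$ such that, for all large $N$,*
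$$\mathbb E\sup_{t\le N^{d-1}T}|D(t)|\le C\log^2N .$$

Thus the true loss rate $\mu X_1$ can be replaced by a function of $X_0$ alone. The cumulative error is $O(\log^2N)$ files, over a period in which order $N$ files are lost. The corresponding flow estimates in [1] have error $o(\sqrt N)$ in probability. Both parts of the Theorem then follow by Kurtz's classical argument for density-dependent chains [4, Chapter 11].

Several ingredients are borrowed. The deficit $q$ below comes from [1, Proposition 2]. The polynomial $x(x+1)$ is used, one coordinate at a time, in [1, Proposition 4 and Lemma 2]. Adding a small corrector to a slow variable is a standard method; see [5, 6] for Markov chains. Bounding a time integral through a negative drift is the Foster–Lyapunov method [7, Chapter 14]. The new points are the single corrector (4), which treats all levels at once, and the observation that changing its parameter from $1$ to $2$ controls its own error. No result of [1] or [2] is used.

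### Standard tools

Besides the inequalities of Doob and Gronwall and the continuous mapping theorem, we use two textbook facts.

**Dynkin's formula.** For a finite Markov chain $X$ with generator $L$ and any function $f$,
$$M^f(t)=f(X(t))-f(X(0))-\int_0^tLf(X(s))\,\mathrm ds$$
is a martingale. For every bounded stopping time $\sigma$,
$$\mathbb E\,M^f(\sigma)^2=\mathbb E\int_0^\sigma\big(L(f^2)-2f\,Lf\big)(X(s))\,\mathrm ds. \tag{2}$$

**Martingale central limit theorem** [4, Theorem 7.1.4]. Let $Z_N$ be martingales starting at $0$, with jumps bounded by constants that tend to $0$. Suppose that the quadratic variations satisfy $[Z_N](t)\to\Phi(t)$ in probability for each $t$, where $\Phi$ is deterministic and continuous. Then $Z_N$ converges in distribution to $B\circ\Phi$. We need this only for (ii).

## 3. Proof of the Proposition

By rescaling time, we may assume in this section that $\mu=1$, so repairs occur at rate $\rho N$.

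Fix $b$ with $\beta<b<\rho/d$. Throughout, $N$ is large, and in particular $F_N\le bN$. The positive constants $c,C$ and the constants in $O(\cdot)$ depend neither on $N$ nor on the state. Put
$$
\theta=\frac{\rho}{db}>1,\qquad \ell=\Big\lceil\frac{2d\log N}{\log\theta}\Big\rceil,\qquad
\varepsilon=\frac{\ell^2}{N},\qquad t_N=N^{d-1}T .
$$
Note that $\varepsilon\to0$.

### Step 1. Few copies are missing

Let $q(x)=\sum_{j=1}^{d-1}(d-j)x_j$ be the number of copies missing from surviving files. A failure raises $q$ by at most $1$, and the total failure rate is at most $dbN=\rho N/\theta$. When $q>0$, repairs lower $q$ by $1$ at rate $\rho N$. Hence
$$L\theta^{q}\le\theta^{q}\Big(\frac{\rho N}{\theta}(\theta-1)-\rho N\Big(1-\frac1\theta\Big)\mathbf 1_{\{q>0\}}\Big)\le\rho N,$$
because the bracket vanishes when $q>0$.

Let $\sigma=t_N\wedge\inf\{t:q(X(t))=\ell\}$, so that $q(X(t))\le\ell$ for $t\le\sigma$. Dynkin's formula gives $\mathbb E\,\theta^{q(X(\sigma))}\le1+\rho Nt_N$. Since $\theta^\ell\ge N^{2d}$,
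$$\mathbb P(\sigma<t_N)\le CN^{-d}. \tag{3}$$

### Step 2. The test function

For a state $x$, write $n=F_N-x_0$ and set
$$r_j=\rho N\quad(1\le j\le d-2),\qquad r_{d-1}=\rho N-nd .$$
For $\kappa\in\{1,2\}$, define
$$
a_0=1,\qquad a_j=\kappa\,\frac{j\,a_{j-1}}{r_j},\qquad
H_\kappa(x)=x_0+\sum_{j=1}^{d-1}a_j\,\frac{x_j(x_j+1)}2 . \tag{4}
$$

*Motivation (not used in the proof).* If the $x_j$ files at level $j$ are cleared one at a time at net rate $r_j$, their total waiting time is about $x_j(x_j+1)/(2r_j)$. While it waits, each file drops a level at rate $j$, and each drop costs $a_{j-1}$ expected losses. So $H_1$ counts the files already lost plus the losses expected from the present backlog.

Since $(\rho-db)N\le r_j\le\rho N$, we have $cN^{-j}\le a_j\le CN^{-j}$. Only $a_{d-1}$ depends on the state, and it does so only through $n$. By the definition of $g$,
$$nd\,a_{d-1}=\kappa^{d-1}\frac{d!\,n}{(\rho N)^{d-2}(\rho N-nd)}=\kappa^{d-1}N^{2-d}g(n/N). \tag{5}$$

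If $q(x)>0$, put $u(x)=N^{1-k}x_k$, where $k=k(x)$ is the level under repair. If $q(x)=0$, put $u(x)=0$.

**Lemma.** *In every state with $q\le\ell$,*
$$LH_1=N^{2-d}g(n/N)+O(\varepsilon u), \tag{6}$$
$$LH_2\le CN^{2-d}-cu. \tag{7}$$

*Proof.* If $q=0$, the only possible transition is a failure at level $d$. Then $LH_\kappa=nd\,a_{d-1}$, and both claims follow from (5).

Now let $1\le q\le\ell$. Then $x_1,\dots,x_{d-1}\le\ell$ and $x_d=n+O(\ell)$. For $1\le j\le d-1$, a file entering level $j$ adds $a_j(x_j+1)$ to $H_\kappa$, and a file leaving level $j$ subtracts $a_jx_j$. Both amounts are $O(\ell N^{-j})$. The complete list of transitions is therefore as follows.

| Transition | Rate | Change in $H_\kappa$ |
|---|---|---|
| failure at level $k$ | $kx_k$ | $a_{k-1}+O(\ell N^{-k})$ |
| repair | $\rho N$ | $-a_kx_k+O(\ell N^{-k-1})$ |
| failure at level $j$, $k<j<d$ | $O(\ell)$ | $O(\ell N^{-k})$ |
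| failure at level $d$ | $nd+O(\ell)$ | $a_{d-1}(x_{d-1}+1)$ |

In the first row, if $k\ge2$, we used that level $k-1$ is empty. If $k=1$, then $x_0$ increases by $1=a_0$. In that case $n$ also drops by $1$, which changes $a_{d-1}$ by $O(N^{-d})$. The resulting extra change in $H_\kappa$ is $O(\ell^2N^{-d})=O(\ell N^{-1})$, within the stated error.

Multiplying rates by changes and summing gives
$$LH_\kappa=nd\,a_{d-1}+(ka_{k-1}-\rho Na_k)\,x_k+nd\,a_{d-1}x_{d-1}+O(\ell^2N^{-k}).$$
If $k\le d-2$, then $\rho N=r_k$, and the third term is $O(\ell N^{2-d})$, which the error term absorbs. If $k=d-1$, the third term combines with the second and turns $\rho N$ into $r_k$. Since $r_ka_k=\kappa ka_{k-1}$, in both cases
$$LH_\kappa=\kappa^{d-1}N^{2-d}g(n/N)-(\kappa-1)\,ka_{k-1}x_k+O(\varepsilon u).$$
Here we used (5), and also $\ell^2N^{-k}\le\varepsilon u$, which holds because $x_k\ge1$.

Taking $\kappa=1$ gives (6). Taking $\kappa=2$ gives (7), because $g$ is bounded on $[0,b]$, $ka_{k-1}x_k\ge cu$ and $\varepsilon\to0$. ∎

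### Step 3. Integration

We have $H_2\ge0$ and $H_2(X(0))=0$, so Dynkin's formula gives $\mathbb E\int_0^\sigma LH_2(X(s))\,\mathrm ds\ge0$. By (7),
$$\mathbb E\int_0^\sigma u(X(s))\,\mathrm ds\le CN^{2-d}t_N\le CN. \tag{8}$$

Let $h=H_1-x_0$. Since $Lx_0=x_1$, equation (6) says that, on $\{q\le\ell\}$,
$$Lh=N^{2-d}g(n/N)-x_1+O(\varepsilon u).$$
As $h(X(0))=0$, it follows that for $t\le\sigma$,
$$D(t)=M^h(t)-h(X(t))+O\Big(\varepsilon\int_0^\sigma u(X(s))\,\mathrm ds\Big). \tag{9}$$

On $\{q\le\ell\}$ we have $0\le h\le C\varepsilon$ by (4). We also have $|Lh|\le C(N^{2-d}+u)$ there, because $x_1$ is either $0$ or equal to $u$. Hence (2), Dynkin's formula for $h^2$, and (8) give
$$\mathbb E\,M^h(\sigma)^2=\mathbb E\,h(X(\sigma))^2-2\,\mathbb E\int_0^\sigma(h\,Lh)(X(s))\,\mathrm ds\le C\varepsilon^2+C\varepsilon N\le C\ell^2 .$$
By Doob's inequality, (8) and (9),
$$\mathbb E\sup_{t\le\sigma}|D(t)|\le C(\ell+\varepsilon+\varepsilon N)\le C\ell^2 .$$

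Finally, the integrand of $D$ is always $O(N)$, so $\sup_{t\le t_N}|D(t)|\le CN^d$. By (3), the event $\{\sigma<t_N\}$ contributes $O(1)$ to the expectation of this supremum. Since $\ell=O(\log N)$, the Proposition follows. ∎

## 4. Proof of the Theorem

We return to general $\mu$. Fix $T$, write $\|f\|=\sup_{t\le T}|f(t)|$, and set
$$W_N=\sqrt N\,(Y_N-\Phi),\qquad\gamma_N=\sqrt N\,(\beta_N-\beta),$$
$$Z_N(t)=\frac1{\sqrt N}\Big(X_0(N^{d-1}t)-\mu\int_0^{N^{d-1}t}X_1(s)\,\mathrm ds\Big),\qquad R_N(t)=\frac{D(N^{d-1}t)}{\sqrt N}.$$

By the Proposition, $\mathbb E\|R_N\|\to0$. By Dynkin's formula, $Z_N$ is a martingale. It has finite variation and jumps by $N^{-1/2}$ at each loss of a file, so $[Z_N]=Y_N\le b$. Doob's inequality gives $\mathbb E\|Z_N\|^2\le4b$.

From these definitions and (1),
$$W_N(t)=\sqrt N\int_0^t\Big(g\big(\beta_N-Y_N(s)\big)-g\big(\beta-\Phi(s)\big)\Big)\,\mathrm ds+Z_N(t)+R_N(t). \tag{10}$$
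The two arguments of $g$ lie in $[0,b]$, where $g$ is smooth. Their difference is $(\gamma_N-W_N(s))/\sqrt N$.

**Proof of (i).** Since $g$ is Lipschitz on $[0,b]$, Gronwall's inequality applied to (10) gives
$$\|W_N\|\le C\big(|\gamma_N|+\|Z_N\|+\|R_N\|\big).$$
Therefore
$$\mathbb E\|W_N\|\le C(|\gamma_N|+1). \tag{11}$$
Dividing by $\sqrt N$ proves (i).

**Proof of (ii).** By (i), $[Z_N](t)=Y_N(t)\to\Phi(t)$ in probability. The martingale central limit theorem shows that $Z_N$ converges in distribution to $B\circ\Phi$, which has the same law as $\int_0^\cdot\sqrt{\Phi'(s)}\,\mathrm dB(s)$.

Taylor's formula turns (10) into
$$W_N(t)=\int_0^tg'\big(\beta-\Phi(s)\big)\big(\gamma-W_N(s)\big)\,\mathrm ds+Z_N(t)+\widetilde R_N(t),$$
where
$$\|\widetilde R_N\|\le\|R_N\|+C|\gamma_N-\gamma|+CN^{-1/2}\big(|\gamma_N|+\|W_N\|\big)^2 .$$
By (11), $\|\widetilde R_N\|\to0$ in probability.

For each càdlàg function $z$, the linear equation
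$$w(t)=\int_0^tg'\big(\beta-\Phi(s)\big)\big(\gamma-w(s)\big)\,\mathrm ds+z(t)$$
has a unique solution. By Gronwall's inequality, the map $z\mapsto w$ is Lipschitz for the uniform norm on each compact interval. It is therefore continuous for the Skorokhod topology at every continuous $z$. By the continuous mapping theorem, $W_N$ converges in distribution to the solution of
$$\mathrm dW=g'(\beta-\Phi)\,(\gamma-W)\,\mathrm dt+\sqrt{\Phi'}\,\mathrm dB,\qquad W(0)=0 .$$
This is the equation in (ii), because
$$g'(z)=\frac{\lambda^2\mu\,d!}{\rho^{d-1}(\lambda-d\mu z)^2}. \qquad\blacksquare$$

**The time to lose a fraction of the files.** For $0<\delta<1$, let $T_N(\delta)=\inf\{t:X_0(t)\ge\delta\beta N\}$. The event $\{T_N(\delta)\le N^{d-1}t\}$ equals $\{Y_N(t)\ge\delta\beta\}$, and $\Phi$ is strictly increasing. So (i) also gives [1, Corollary 2]: in probability,
$$\frac{T_N(\delta)}{N^{d-1}}\longrightarrow\Theta(\delta\beta)=\frac{\rho^{d-1}}{\lambda(d-1)!}\Big(-\frac\rho d\log(1-\delta)-\beta\delta\Big).$$
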